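\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\HH}{{\mathcal H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Global rough solutions of the Schr\"odinger--Benjamin--Ono system from local conservation of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pecher's theorem that the Schr\"odinger--Benjamin--Ono system is globally well-posed in $H^s\times H^{s-\frac12}$ for $\frac13<s<1$. One interaction identity for the linear Schr\"odinger equation replaces the energy and the I-method. The proof includes the resonant case, works for every $s>0$, and needs no sign condition on the coefficients.
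\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it 2020 Mathematics Subject Classification:} 35Q55, 35Q35}
\setcounter{section}{-1}

\section{Introduction}

This note concerns the equations
\begin{eqnarray}
\label{eq:u}
i\partial_t u+\partial_x^2u&=&\alpha uv\,,\\
\label{eq:v}
\partial_t v+\nu\partial_x|\partial_x|v&=&\beta\partial_x(|u|^2)
\end{eqnarray}
on the real line, with the initial condition
\begin{equation}
\label{eq:data}
u(x,0)=u_0(x)\,,\quad v(x,0)=v_0(x)\,.
\end{equation}
Here $u$ is complex, $v$ is real, and $\alpha,\beta,\nu$ are real constants. We always assume $\nu\ne0$.

The model goes back to Funakoshi and Oikawa \cite{FO} and couples a short surface wave $u$ to a long internal wave $v$. Local well-posedness in $\HH^s:=H^s(\R)\times H^{s-\frac12}(\R)$ is due to Bekiranov, Ogawa and Ponce \cite{BOP} for $|\nu|\ne1$, $s\ge0$, and to Pecher \cite{P} in the resonant case $|\nu|=1$, $s>0$. The main result of \cite{P}, Theorem 4.1 there, is that the solutions are global if $\frac13<s<1$, $\nu>0$ and $\frac\alpha\beta<0$. It is proved by applying the I-method to the energy and the momentum. Angulo, Matheus and Pilod \cite{AMP} later reached $s\ge0$ with mass conservation alone, following Colliander, Holmer and Tzirakis \cite{CHT}. Their proof rests on refined bilinear estimates at $s=0$ which require $|\nu|\ne1$, so it does not cover all of Pecher's theorem. See \cite{DF} for a recent account of the literature.

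We prove global well-posedness in $\HH^s$ for all $s>0$, all $\nu\ne0$ and all $\alpha,\beta$ (Theorem \ref{thm:global}). This contains Pecher's theorem. For $|\nu|=1$ we know of no earlier proof that allows $s\le\frac13$ or drops the sign condition.

The idea is to read (\ref{eq:u}) as a linear equation with an arbitrary real potential $V$. For $0<\sigma<\frac12$ we bound $\sigma$ derivatives of $u$, and $\sigma+\frac12$ derivatives of $|u|^2$ in $L^2_{xt}$, {\it linearly} in terms of $\sigma$ derivatives of $u_0$ and $\sigma-\frac12$ derivatives of $V$. The coefficients depend only on the conserved norm $\|u_0\|_{L^2}$. Inserting this into (\ref{eq:v}) gives a linear inequality for $v$, which rules out blow-up. The energy, the momentum, almost conservation laws, scaling and Strichartz estimates are not used. Moreover, the size of the local existence time is irrelevant, so a crude local theory suffices. We derive it from one change of variables, for all $\nu\ne0$ at once.

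The linear bound comes from a finite difference version of the one-dimensional interaction Morawetz identity of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT}. Such estimates originate in \cite{CKSTT}. Pairing a solution with all of its translates is a device of Ifrim and Tataru \cite{IT}. Golse and Perthame \cite{GP} combined an interaction identity with finite differences to obtain Besov bounds for scalar conservation laws. The aim of advancing by time steps that depend only on the mass is taken from \cite{CHT}. A related theory of rough time-dependent potentials, which we do not use, has been developed by Hadama \cite{H} for other equations.

We write $\langle\xi\rangle=1+|\xi|$, and $\|\cdot\|$ is the $L^2$-norm in all variables of a function. The usual Fourier restriction norms are
$$\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau+\xi^2\rangle^b\,\widehat u\|\,,\qquad
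\|v\|_{Y^{s,b}}=\|\langle\xi\rangle^s\langle\tau+\nu\xi|\xi|\rangle^b\,\widehat v\|\,.$$
A subscript $\delta$ denotes the space of restrictions to $0\le t\le\delta$, with the quotient norm. Besides interpolation of weighted $L^2$-spaces, we quote only the following linear facts (\cite{GTV}, Section 2, and \cite{T}, Section 2.6). Let $b>\frac12$, $a\ge0$ and $a+b<1$. Then $X^{s,b}$ embeds into the bounded continuous $H^s$-valued functions of $t$. Multiplication by $\psi(t)\in C_0^\infty$ is bounded on $X^{s,b}$, so functions on overlapping time intervals can be glued. For $0<\delta\le1$ the solution of $i\partial_tu+\partial_x^2u=f$, $u(0)=u_0$ satisfies
\begin{equation}
\label{eq:lin}
\|u\|_{X^{s,b}_\delta}\le c\|u_0\|_{H^s}+c\,\delta^{1-a-b}\|f\|_{X^{s,-a}_\delta}\,.
\end{equation}
The same statements hold for $Y^{s,b}$ and $\partial_t+\nu\partial_x|\partial_x|$.

\section{Local existence}

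Let $\int_*$ denote integration in $(\xi_1,\tau_1)\in\R^2$, where $\xi_2=\xi-\xi_1$ and $\tau_2=\tau-\tau_1$. The following lemma is a standard application of the Cauchy--Schwarz method of \cite{KPV}. Its case $\mu=-1$ is the bilinear estimate of \cite{OT} and \cite{BOP}.

\begin{lemma}
\label{lem:bil}
For $\mu\in\R$, $b>\frac12$ and $f,g\ge0$ we have
$$\Big\|\int_*|\xi_1-\mu\xi_2|^{\frac12}f(\xi_1,\tau_1)g(\xi_2,\tau_2)\Big\|
\le c\,\|\langle\tau+\xi^2\rangle^bf\|\,\|\langle\tau+\mu\xi^2\rangle^bg\|\,.$$
\end{lemma}
\begin{pf}
Fix $(\xi,\tau)$ and put $\lambda_1=\tau_1+\xi_1^2$, $\lambda_2=\tau_2+\mu\xi_2^2$. The sum $\lambda_1+\lambda_2$ is a polynomial in $\xi_1$ of degree at most two, with derivative $2(\xi_1-\mu\xi_2)$. So the map $(\xi_1,\tau_1)\mapsto(\lambda_1,\lambda_2)$ has Jacobian $2|\xi_1-\mu\xi_2|$, and it is at most two-to-one where the Jacobian is not zero. Hence
$$\int_*\frac{|\xi_1-\mu\xi_2|}{\langle\lambda_1\rangle^{2b}\langle\lambda_2\rangle^{2b}}
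\le\Big(\int\frac{d\lambda}{\langle\lambda\rangle^{2b}}\Big)^2<\infty\,.$$
Apply the Cauchy--Schwarz inequality to $\int_*$, square, and integrate in $(\xi,\tau)$.
\end{pf}

Let $0<\kappa<\frac12$. We fix $b>\frac12$ so close to $\frac12$ that $a:=(1-\frac{2\kappa}3)b$ satisfies $a+b<1$.

\begin{prop}
\label{prop:bil}
For every $s\ge0$,
\begin{eqnarray}
\label{eq:uw}
\|(u\overline w)_x\|_{Y^{s-\frac12,0}}&\le&c\big(\|u\|_{X^{s,b}}\|w\|_{X^{0,b}}+\|u\|_{X^{0,b}}\|w\|_{X^{s,b}}\big)\,,\\
\label{eq:uv}
\|uv\|_{X^{s,-a}}&\le&c\big(\|u\|_{X^{s,b}}\|v\|_{Y^{\kappa-\frac12,b}}+\|u\|_{X^{0,b}}\|v\|_{Y^{s-\frac12,b}}\big)\,.
\end{eqnarray}
\end{prop}
\begin{pf}
We allow complex $v$ here, and may assume that all Fourier transforms are nonnegative. Lemma \ref{lem:bil} with $\mu=-1$ says that
\begin{equation}
\label{eq:half}
\|\,|\partial_x|^{\frac12}(u\overline w)\|\le c\|u\|_{X^{0,b}}\|w\|_{X^{0,b}}\,.
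\end{equation}
This gives (\ref{eq:uw}), because $|\xi|\langle\xi\rangle^{s-\frac12}\le c|\xi|^{\frac12}(\langle\xi_1\rangle^s+\langle\xi_2\rangle^s)$.

From $L^1\subset H^{-1}$ and $X^{0,b}\subset L^\infty_tL^2_x$ we get the first of the estimates
$$\|u\overline w\|_{L^2_tH^{-1}}\le c\|u\|_{X^{0,b}}\|w\|_{X^{0,0}}\,,\qquad
\|u\overline w\|_{L^2_tH^{\frac12}}\le c\|u\|_{X^{0,b}}\|w\|_{X^{0,b}}\,.$$
The second follows from the first and (\ref{eq:half}). Interpolation in $w$ yields $\|u\overline w\|_{L^2_tH^{\frac12-\kappa}}\le c\|u\|_{X^{0,b}}\|w\|_{X^{0,a}}$, and thus by duality
\begin{equation}
\label{eq:dual}
\|uv\|_{X^{0,-a}}\le c\|u\|_{X^{0,b}}\|v\|_{L^2_tH^{\kappa-\frac12}}\,.
\end{equation}
Now let $\xi_1$ be the frequency of $u$ and $\xi_2$ that of $v$. Then
$$\langle\xi_1+\xi_2\rangle^s\le c\langle\xi_1\rangle^s+c\,\big|\xi_1-\nu|\xi_2|\big|^{\frac12}\langle\xi_2\rangle^{s-\frac12}\,.$$
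Indeed, the second term suffices if $|\xi_2|\ge\max(1,2|\xi_1|/|\nu|)$, and the first suffices otherwise. The contribution of the first term is estimated by (\ref{eq:dual}). That of the second is estimated in $L^2\subset X^{0,-a}$ by Lemma \ref{lem:bil}, with $\mu=\pm\nu$ on $\pm\xi_2>0$. This proves (\ref{eq:uv}).
\end{pf}

As usual, (\ref{eq:uv}) defines the product of rough functions by continuity. Write $z=(u,v)$, $z_0=(u_0,v_0)$ and $Z^s_\delta=X^{s,b}_\delta\times Y^{s-\frac12,b}_\delta$.

\begin{theorem}
\label{thm:local}
Let $s\ge\kappa$ and $K>0$. There is $\delta=\delta(K,s)>0$ such that (\ref{eq:u}), (\ref{eq:v}), (\ref{eq:data}) has a solution $z\in Z^s_\delta$ whenever $z_0\in\HH^s$ and $\|z_0\|_{\HH^\kappa}\le K$. The map $z_0\mapsto z$ is Lipschitz on $\HH^s$-bounded sets of such data. For every $T>0$ there is at most one solution in $Z^\kappa_T$.
\end{theorem}
\begin{pf}
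The integral equation reads $z=Sz_0+B(z,z)$. Here $Sz_0$ is the free solution, and $B(z,\tilde z)$ solves the linear system with zero data and right hand sides $\alpha u\tilde v$ and $\beta\Re(u\overline{\tilde u})_x$. By (\ref{eq:lin}) and Proposition \ref{prop:bil}, for $\delta\le1$,
\begin{equation}
\label{eq:B}
\|B(z,\tilde z)\|_{Z^s_\delta}\le c\,\delta^{1-a-b}\big(\|z\|_{Z^s_\delta}\|\tilde z\|_{Z^\kappa_\delta}+\|z\|_{Z^\kappa_\delta}\|\tilde z\|_{Z^s_\delta}\big)\,,
\end{equation}
and this also holds with $\kappa$ in place of $s$. For data with $\|z_0\|_{\HH^s}\le L$ use the norm $\|z\|_*=\|z\|_{Z^\kappa_\delta}+\frac KL\|z\|_{Z^s_\delta}$. Then
$$\|Sz_0\|_*\le cK\,,\qquad\|B(z,\tilde z)\|_*\le c\,\delta^{1-a-b}\|z\|_*\|\tilde z\|_*\,,$$
with $c$ independent of $K$ and $L$. If $\delta^{1-a-b}K$ is small, the contraction principle on the ball $\|z\|_*\le2cK$ gives existence and Lipschitz dependence.

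By (\ref{eq:B}), two solutions in $Z^\kappa_T$ with the same data satisfy
$$\|z-\tilde z\|_{Z^\kappa_\delta}\le c\,\delta^{1-a-b}\big(\|z\|_{Z^\kappa_T}+\|\tilde z\|_{Z^\kappa_T}\big)\|z-\tilde z\|_{Z^\kappa_\delta}\,.$$
So they agree on $[0,\delta]$ for small $\delta$, and on $[0,T]$ after finitely many steps of that length.
\end{pf}

\section{Conservation laws}

In this section and the next, $V\in C^0([0,T],H^1)$ is any real function, and $u\in C^0([0,T],H^2)\cap C^1([0,T],L^2)$ solves
$$i\partial_tu+\partial_x^2u=Vu\,.$$
All norms in this section are taken at a fixed time. For $h\in\R$ put $\Delta_hf(x)=f(x+h)-f(x)$ and
$$\rho_h(x)=u(x+h)\overline{u(x)}\,,\qquad
j_h(x)=u_x(x+h)\overline{u(x)}-u(x+h)\overline{u_x(x)}\,.$$
Then $\rho_h\in C^1([0,T],L^1)$, $j_h\in C^0([0,T],W^{1,1})$, and the equation gives
\begin{equation}
\label{eq:law}
\partial_t\rho_h=i\partial_xj_h-i(\Delta_hV)\rho_h\,.
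\end{equation}
For $h=0$ this is the local conservation of mass. Thus $M:=\|u(t)\|$ is constant, and $\|\rho_h\|_{L^1}\le M^2$ for all $h$. Since $\|\Delta_hu\|^2=2M^2-2\Re\int\rho_h\,dx$, we also obtain
\begin{equation}
\label{eq:first}
\partial_t\|\Delta_hu\|^2=-2\Im\int(\Delta_hV)\rho_h\,dx\,.
\end{equation}

To get a second identity we pair (\ref{eq:law}) with itself. For $k\in\R$ let
$$J_{h,k}=\Im\iint_{x>y+k}\rho_h(x)\overline{\rho_h(y)}\,dx\,dy\,,\qquad
F_{h,k}(x)=\int_{-\infty}^{x-k}\rho_h\,dy-\int_{x+k}^\infty\rho_h\,dy\,.$$

\begin{lemma}
\label{lem:id}
For all $h,k\in\R$,
\begin{equation}
\label{eq:second}
\partial_h\|\Delta_h\rho_k\|^2=\partial_tJ_{h,k}+\Re\int(\Delta_hV)\,\rho_h\overline{F_{h,k}}\,dx\,.
\end{equation}
\end{lemma}
\begin{pf}
Differentiate $J_{h,k}$, insert (\ref{eq:law}), and integrate the derivative of $j_h$ up to the line $x=y+k$. This gives
$$\partial_tJ_{h,k}=-\Re\int\Big[j_h(x+k)\overline{\rho_h(x)}+\rho_h(x+k)\overline{j_h(x)}\Big]dx
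-\Re\int(\Delta_hV)\,\rho_h\overline{F_{h,k}}\,dx\,.$$
With $p=u(x+h+k)$, $q=u(x+k)$ and $r=u(x+h)$, the square bracket equals
$$(p_x\overline q-p\overline q_x)\,\overline ru+p\overline q\,(\overline r_xu-\overline ru_x)
=(p\overline r)_x\,\overline qu-p\overline r\,(\overline qu)_x\,.$$
Here $p\overline r=\rho_k(x+h)$ and $\overline qu=\overline{\rho_k(x)}$. After an integration by parts, the first term of $\partial_tJ_{h,k}$ is therefore
$$-2\Re\int\partial_x\rho_k(x+h)\,\overline{\rho_k(x)}\,dx=\partial_h\|\Delta_h\rho_k\|^2\,,$$
as claimed.
\end{pf}

\section{A linear a priori estimate}

The identities (\ref{eq:first}) and (\ref{eq:second}) control finite differences, so we use Besov norms. Let $P_1$ be the sharp Fourier projection to $|\xi|\le1$, and $P_N$ that to $\frac N2<|\xi|\le N$ for $N=2,4,8,\dots$ Put
$$[f]_\theta=\sup_N N^\theta\|P_Nf\|\,.$$
If $f$ depends on a second variable, then $P_N$ and $\Delta_h$ act in $x$, while norms and integrals are taken in both variables. Thus $[u(t)]_\theta$ is a norm on $\R$, and $[V]_\theta$, $[\rho_k]_\theta$ are norms on $\R\times[0,T]$.

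For $0<h\le1$ and $0<\theta<1$ we have
$$\|\Delta_hP_Nf\|\le\min(2,hN)\|P_Nf\|\,,\qquad\sum_N\min(2,hN)N^{-\theta}\le ch^\theta\,.$$
Conversely, $\|P_Nf\|\le c\|\Delta_{1/N}f\|$ for $N\ge2$ by Plancherel's theorem. Hence
\begin{equation}
\label{eq:equiv}
[f]_\theta\sim\|P_1f\|+\sup_{0<h\le1}h^{-\theta}\|\Delta_hf\|
\quad\mbox{and}\quad\|f\|\le c[f]_\theta\qquad(0<\theta<1)\,.
\end{equation}
Fix $0<\sigma<\frac12$. For $0<h\le1$ and any $\theta\in\R$, the same sum gives
\begin{equation}
\label{eq:pair}
\Big|\int(\Delta_hf)\,g\Big|\le\sum_N\min(2,hN)\|P_Nf\|\|P_Ng\|\le ch^{2\sigma}[f]_{\sigma-\theta}\,[g]_{\sigma+\theta}\,.
\end{equation}

\begin{prop}
\label{prop:apriori}
Let $T\le1$ and set
$$U_0=[u(0)]_\sigma\,,\quad U=\sup_{0\le t\le T}[u(t)]_\sigma\,,\quad
Q=\sup_{k\in\R}\,[\rho_k]_{\sigma+\frac12}\,,\quad W=[V]_{\sigma-\frac12}\,.$$
Then, with $c$ depending only on $\sigma$,
$$U\le c\,(U_0+MW)\,,\qquad Q\le cM(U_0+MW)\,.$$
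\end{prop}
\begin{pf}
All four quantities are finite, since $H^1$ is an algebra. Also $M\le cU_0$. Throughout the proof $0<h,\ell\le1$. We integrate (\ref{eq:first}) in time and use (\ref{eq:pair}) with $\theta=\frac12$ to get $\|\Delta_hu(t)\|^2\le\|\Delta_hu(0)\|^2+ch^{2\sigma}WQ$. By (\ref{eq:equiv}),
\begin{equation}
\label{eq:U}
U^2\le c\,(U_0^2+WQ)\,.
\end{equation}
To bound $Q$ we estimate the two terms on the right of (\ref{eq:second}).

\medskip\noindent
\underline{The term $J_{h,k}$.} Fix $t$. Let $g(x,y)=u(x+y)\overline{u(x)}$ for $y>k$, and $g(x,y)=0$ otherwise. For $y>k$ we have $\rho_h(x+y)\overline{\rho_h(x)}=g(x+h,y)\overline{g(x,y)}$. Since $\iint|g|^2$ is real,
$$J_{h,k}=\Im\iint(\Delta_hg)\,\overline g\,dx\,dy\,.$$
By Fubini's theorem $\|g\|\le M^2$ and $\|\Delta_\ell g\|\le2M\|\Delta_\ell u(t)\|$, so $[g]_\sigma\le cMU$. Now (\ref{eq:pair}) with $\theta=0$ gives
\begin{equation}
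\label{eq:J}
|J_{h,k}(t)|\le ch^{2\sigma}M^2U^2\,.
\end{equation}

\noindent
\underline{The potential term.} Write $\rho=\rho_h$ and $F=F_{h,k}$. We claim that
\begin{equation}
\label{eq:prod}
[\rho\overline F]_{\sigma+\frac12}\le cM^2Q\,.
\end{equation}
First fix $t$ and consider the average $m(x)=\frac1\ell\int_0^\ell\rho(x+y)\,dy$. We have
$$|F|\le2M^2\,,\qquad\Delta_\ell F(x)=\ell\,m(x-k)+\ell\,m(x+k)\,,\qquad|\Delta_\ell F|\le2M^2\,.$$
From $\|m\|_{L^4_x}^4\le\|m\|_{L^1_x}\|m\|_{L^\infty_x}^3\le3M^2\|m\|_{L^4_x}^2\|m_x\|_{L^2_x}$ and $\ell m_x=\Delta_\ell\rho$ we obtain
$$\|m\,\Delta_\ell\overline F\|_{L^2_x}\le2\ell\|m\|_{L^4_x}^2\le6M^2\|\Delta_\ell\rho\|_{L^2_x}\,.$$
The decomposition
$$\Delta_\ell(\rho\overline F)=(\Delta_\ell\rho)\,\overline F(\cdot+\ell)+m\,\Delta_\ell\overline F+(\rho-m)\,\Delta_\ell\overline F$$
therefore leads to
$$\|\Delta_\ell(\rho\overline F)\|_{L^2_x}\le8M^2\|\Delta_\ell\rho\|_{L^2_x}+\frac{2M^2}\ell\int_0^\ell\|\Delta_y\rho\|_{L^2_x}\,dy\,.$$
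By Minkowski's inequality and (\ref{eq:equiv}), the $L^2_t$-norm of the right hand side is at most $cM^2Q\,\ell^{\sigma+\frac12}$. Together with $\|\rho\overline F\|\le2M^2\|\rho\|\le cM^2Q$, this proves (\ref{eq:prod}).

\medskip\noindent
\underline{Conclusion.} Integrate (\ref{eq:second}) over $0\le t\le T$ and $0\le h\le\ell$. By (\ref{eq:J}), (\ref{eq:prod}) and (\ref{eq:pair}) with $\theta=\frac12$,
$$\|\Delta_\ell\rho_k\|_{L^2_{xt}}^2\le c\,\ell^{2\sigma+1}M^2(U^2+WQ)\,,$$
uniformly in $k$. The $L^1$-bound for $\rho_k$ gives $\|P_1\rho_k\|_{L^2_{xt}}^2\le cTM^4\le cM^2U^2$. So by (\ref{eq:equiv}) and (\ref{eq:U}),
$$Q^2\le cM^2(U^2+WQ)\le cM^2(U_0^2+WQ)\,.$$
This implies $Q\le cM(U_0+MW)$, and then (\ref{eq:U}) gives the bound for $U$.
\end{pf}

\section{Global existence}

Let $s>0$. Choose $0<\kappa<\sigma<\min(s,\frac12)$, take $b$ as in Section 1, and put $s_1=\max(s,2)$.

We begin with data in $\HH^{s_1}$. The solution from Theorem \ref{thm:local} then has the regularity required in Section 2, with $V=\alpha v$. Suppose it exists on $[0,T]$ with $T\le1$, and put
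$$R_0=[v_0]_{\sigma-\frac12}\,,\qquad R=\sup_{0\le t\le T}[v(t)]_{\sigma-\frac12}<\infty\,.$$
Clearly $W\le|\alpha|T^{\frac12}R$. The free group of (\ref{eq:v}) is unitary and $|u|^2=\rho_0$, so
$$\|P_Nv(t)\|\le\|P_Nv_0\|+|\beta|\,T^{\frac12}N\|P_N\rho_0\|_{L^2_{xt}}\,.$$
Hence $R\le R_0+|\beta|T^{\frac12}Q$, and Proposition \ref{prop:apriori} yields
$$R\le R_0+c\,T^{\frac12}MU_0+c\,TM^2R\,,\qquad U\le c\,(U_0+T^{\frac12}MR)\,.$$
If $T\le T_0:=c_0(1+M^2)^{-1}$ with $c_0$ small, it follows that $U+R\le c\,(U_0+R_0)$. Since $M=\|u_0\|$ is conserved, we can repeat this on consecutive intervals of length $T_0$. We have $\|f\|_{H^{\theta'}}\le c[f]_\theta\le c\|f\|_{H^\theta}$ for $\theta'<\theta$, and so
\begin{equation}
\label{eq:growth}
\|z(t)\|_{\HH^\kappa}\le c\,e^{c(1+\|u_0\|^2)t}\,\|z_0\|_{\HH^s}
\end{equation}
as long as the solution exists. By Theorem \ref{thm:local} the existence time in $\HH^{s_1}$ depends only on the $\HH^\kappa$-norm. The solution is therefore global.

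Now let $z_0\in\HH^s$ and let $T>0$ be arbitrary. Choose $z_0^n\in\HH^{s_1}$ with $z_0^n\to z_0$ in $\HH^s$. By (\ref{eq:growth}) there is $K$ such that the corresponding global solutions satisfy $\|z^n(t)\|_{\HH^\kappa}\le K$ for all $n$ and $0\le t\le T$. Let $\delta=\delta(K,s)$. If $z^n(t_0)$ converges in $\HH^s$ for some $t_0\in[0,T]$, then by Theorem \ref{thm:local} the sequence $z^n$ converges to a solution in the $Z^s$-norm on $[t_0,t_0+\delta]$. In particular $z^n(t_0+\frac\delta2)$ converges in $\HH^s$. Starting from $t_0=0$, finitely many overlapping steps give a solution $z\in Z^s_T$, which is unique by Theorem \ref{thm:local}. The bound (\ref{eq:growth}) passes to the limit. Hence one $\delta$ serves for all data in a bounded subset of $\HH^s$, and the local Lipschitz bounds can be iterated up to time $T$.

We have arrived at the following result. Its case $\frac13<s<1$, $\nu>0$, $\frac\alpha\beta<0$ is Theorem 4.1 of \cite{P}, in which membership in $X^{s,b}\times Y^{s-\frac12,b}$ is likewise to be read on bounded time intervals.

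\begin{theorem}
\label{thm:global}
Let $s>0$, $\nu\ne0$ and $\alpha,\beta\in\R$. There is $b>\frac12$ with the following property. For all $(u_0,v_0)\in H^s\times H^{s-\frac12}$, the problem (\ref{eq:u}), (\ref{eq:v}), (\ref{eq:data}) has exactly one solution on $[0,\infty)$ that belongs to $X^{s,b}_T\times Y^{s-\frac12,b}_T$ for every $T>0$. It satisfies
$$(u,v)\in C^0([0,\infty),H^s\times H^{s-\frac12})\,.$$
For each $T$, the solution map into $X^{s,b}_T\times Y^{s-\frac12,b}_T$ is Lipschitz on bounded sets of data.
\end{theorem}

The argument also gives the exponential bound (\ref{eq:growth}) for every $0<\kappa<\min(s,\frac12)$. Under his sign conditions and for $\frac13<s<1$, Pecher supplements his existence theorem with a polynomial bound for the $\HH^s$-norm (\cite{P}, Theorem 4.2). That separate statement uses the energy and is not reproved here.

\end{document}
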